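\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\setlist[enumerate,1]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\lj}{lstjmp}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sq}{sq}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
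\newcommand{\by}{\mathbf y}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Counting $p$-central extensions by Artin--Schreier conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite $p$-group and $K$ a global function field of characteristic $p$. Gundlach proved that the generating function counting $G$-extensions of $K$ by Artin--Schreier conductor is rational when $G$ is abelian. For odd $p$, we show that it is a rational function if and only if every element of order $p$ in $G$ is central. Such groups can have any nilpotency class, and over $\F_q(T)$ Gundlach's product formula holds for them unchanged.

For $p=2$, we determine the largest subgroup-closed class of groups for which the generating function is rational for all $K$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

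Let $G$ be a finite $p$-group, and let $K$ be a global function field of characteristic $p$ with constant field $\F_q$ and absolute Galois group $\Gamma_K$. The \emph{Artin--Schreier conductor} $\asc(\varphi)$ of a continuous homomorphism $\varphi:\Gamma_K\to G$ is the divisor whose multiplicity at each place is the last upper ramification jump of $\varphi$ there. We study
\[
F_{K,G}(X):=\frac1{|G|}\sum_{\varphi\in\Hom(\Gamma_K,G)}X^{\deg\asc(\varphi)},
\]
which counts the \'etale $G$-extensions $L$ of $K$ with weight $1/|\mathrm{Aut}(L)|$. For non-abelian $G$, fractional exponents may occur. The following is known:
\begin{itemize}
\item If $G$ is abelian and $K=\F_q(T)$, then $F_{K,G}$ is rational, and is an explicit product of zeta functions. (See Gundlach \cite{Gun1}.)
\item If $G$ is abelian and $K$ is arbitrary, then $F_{K,G}$ and a multivariate refinement of it are rational. (See Gundlach \cite{Gun2}.)
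\item If $G$ has nilpotency class two and $K=\F_q(T)$, then $F_{K,G}$ is an Euler product, and for some of these groups its coefficients are known asymptotically. (See Gundlach and Seguin \cite{GS1,GS2}.)
\end{itemize}

Gundlach and Seguin ask in the introduction of \cite{GS1} whether rationality persists for non-abelian groups. Write $G[p^i]:=\{g\in G:g^{p^i}=1\}$, and call $G$ \emph{$p$-central} if $G[p]$ lies in the center. In Definition~\ref{def:adm} we introduce \emph{admissible} groups. For odd $p$, these are exactly the $p$-central groups. For $p=2$, they include all groups in which $G[4]$ is central.

\begin{theorem}[see Theorem~\ref{thm:main}]\label{thm:A}
Let $G$ be admissible. Then $F_{K,G}(X)\in\Q(X)$ for every $K$. Define
\[
r_i:=\log_p\frac{|G[p^i]|}{|G[p^{i-1}]|},\qquad c_0:=0,\qquad
c_i:=\sum_{j=1}^{i-1}(p-1)p^{-j}r_j+p^{1-i}r_i\quad(i\ge1),
\]
and let $Z_K$ be the zeta function of $K$. If $K=\F_q(T)$, then
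\begin{equation}\label{eq:product}
F_{K,G}(X)=\prod_{i=0}^\infty\frac{Z_K\big((q^{c_{i+1}}X)^{p^i}\big)}{Z_K\big((q^{c_i}X)^{p^i}\big)}.
\end{equation}
\end{theorem}

For example, for odd $p$ and $n\geq2$, the kernel of $\GL_n(\Z/p^{e+1})\to\GL_n(\Z/p)$ is $p$-central of nilpotency class $e$. Over $\F_q(T)$, it has the same generating function as $C_{p^e}^{n^2}$. The multivariate theorem of \cite{Gun2} also extends to admissible groups.

Theorem~\ref{thm:A} has the following converse.

\begin{theorem}[see Sections~\ref{ss:frac} and~\ref{ss:two}]\label{thm:B}\leavevmode
\begin{enumerate}
\item Let $p$ be odd and fix $K$. Then $F_{K,G}(X)\in\Q(X)$ if and only if $G$ is $p$-central.
\item Let $p=2$. Then $F_{K,H}(X)\in\Q(X)$ for all $K$ and all subgroups $H\subseteq G$ if and only if $G$ is admissible.
\end{enumerate}
\end{theorem}

The obstruction in (a) is a fractional exponent, so one might hope to gain more groups by allowing roots of $X$. For odd $p$, no larger subgroup-closed class arises in this way:

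\begin{theorem}[see Theorem~\ref{thm:irr}]\label{thm:C}
If $G$ is not $p$-central, then it has a subgroup $H$ such that $F_{\F_q(T),H}(X)\notin\Q(X^{1/d})$ for all $q$ and all $d\ge1$.
\end{theorem}

We do not know whether one can always take $H=G$ in Theorems~\ref{thm:B}(b) and~\ref{thm:C}.

The proofs in \cite{Gun1,Gun2} rest on class field theory. Our substitute is a local theorem of Hasse--Arf type (Corollary~\ref{cor:local}). For admissible $G$, every last jump is an integer, and if a homomorphism to $G/G[p]$ has last jump $w$, then the smallest last jump of a lift to $G$ is exactly $pw$. We read off the last jump from a logarithmic derivative in a filtered group algebra. The factor $p$ then comes from the identity $(t\,d/dt)^p=t\,d/dt$.

\section{Definitions}

\subsection{Invariants}\label{ss:inv}

As in \cite{Gun1}, continuous homomorphisms from Galois groups are called \emph{maps}. For a perfect field $\kappa$ of characteristic $p$ and a map $\varphi:\Gamma_{\kappa((t))}\to G$, let
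\[
\lj(\varphi):=\inf\{v\ge0:\varphi(\Gamma_{\kappa((t))}^v)=1\},
\]
using the upper numbering. This rational number depends only on the restriction of $\varphi$ to inertia, and it vanishes exactly when $\varphi$ is unramified. Globally, $\asc(\varphi):=\sum_P\lj(\varphi|_{\Gamma_{K_P}})\cdot P$. Only finitely many $\varphi$ have $\deg\asc(\varphi)$ below a given bound.

We use the following standard facts freely; see \cite[Section~2]{GS2}. Let $N$ be a central elementary abelian subgroup of $G$. Over any field of characteristic $p$, each map to $G/N$ has a lift $\varphi$ to $G$. Its lifts are the twists $\varphi\chi$ by maps $\chi$ to $N$. Locally,
\[
\lj(\varphi\chi)\le\max(\lj\varphi,\lj\chi),
\]
with equality if the two numbers on the right differ. Let $D_\kappa:=\bigoplus_{i\ge1,\,p\nmid i}\kappa t^{-i}$. Artin--Schreier theory identifies the group of maps $\Gamma_{\kappa((t))}\to N$ modulo unramified maps with $N\otimes D_\kappa$, and the last jump is the pole order. In particular, $\lj(\chi)$ is zero or prime to $p$. All tensor products are over $\F_p$.

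\subsection{Admissible groups}

Suppose that $p=2$ and that $G[2]$ is central. For each elementary abelian subgroup $V$ of $G/G[2]$, squaring induces a quadratic map $\sq_V:V\to G[2]$. It is given by unique homogeneous quadratic polynomials, so it extends to $V\otimes\overline\F_2$.

\begin{definition}\label{def:adm}
The group $G$ is \emph{anisotropic} if it is $p$-central and, when $p=2$, no $\sq_V$ vanishes at a nonzero point of $V\otimes\overline\F_2$. It is \emph{admissible} if it is trivial, or if it is anisotropic and $G/G[p]$ is admissible.
\end{definition}

By induction, subgroups of an admissible group $G$ are admissible, and the sets $G[p^i]$ are normal subgroups.

\begin{example}
The group $C_4\rtimes C_4$ is admissible, with squaring map $(\xi_1^2+\xi_1\xi_2,\xi_2^2)$. The quaternion group is not, since its squaring map is $\xi_1^2+\xi_1\xi_2+\xi_2^2$.
\end{example}

Write $[x,y]=x^{-1}y^{-1}xy$ and define
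\begin{align*}
H_n&:=\langle x,y,z\mid x^{p^n}=y^p=z^p=1,\ [x,y]=z,\ z\text{ central}\rangle&&(n\ge1),\\
M_n&:=H_n/\langle x^{p^{n-1}}z^{-1}\rangle&&(p^{n-1}>2).
\end{align*}
For $p^{n-1}=2$, the second quotient is the dihedral group $H_1$. The following facts are well known (cf.\ \cite{GW}).

\begin{lemma}\label{lem:groups}\leavevmode
\begin{enumerate}
\item If $G$ is not $p$-central, then it contains some $H_n$ or $M_n$.
\item If $p$ is odd and $G$ is $p$-central, or if $p=2$ and $G[4]$ is central, then $G$ is admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume that all proper subgroups are $p$-central. Let $M$ be a maximal subgroup containing a non-central element of order $p$, and let $x\notin M$, of order $p^n$. Then $x$ acts unipotently and nontrivially on the vector space $M[p]$. Hence there is $y\in M[p]$ such that $z=[x,y]\ne1$ commutes with $x$ and $y$. The kernel of $H_n\to\langle x,y\rangle$ meets $\langle z\rangle$ and $\langle x\rangle$ trivially. It therefore lies in the center $\langle x^p,z\rangle$, and is either trivial or generated by some $x^{p^{n-1}}z^{-j}$ with $n\geq2$ and $p\nmid j$. In the latter case, replace $y$ by $y^j$.

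(b) Let $p$ be odd. If $G/G[p]$ is not $p$-central, then (a) gives $x,y\in G$ with $z=[x,y]\notin G[p]$ and $y^p,[z,y]\in G[p]$. Then
\begin{equation}\label{eq:comm}
1=[x,y^p]=z^p[z,y]^{p(p-1)/2},
\end{equation}
so $z^p=1$, a contradiction. Now use induction.

Let $p=2$. The maps $\sq_V$ are additive and injective, so $G$ is anisotropic. If $y^8=1$, then $y^2$ is central, so $y$ inverts every commutator $[x,y]$. Elements of order $4$ are central and cannot be inverted, so $[x,y]^2=1$. Thus $G/G[2]$ inherits the hypothesis.
\end{proof}

\section{Local lifts}

Let $k=\overline\F_p$, $E=k((t))$, $I=\Gamma_E$ and $\theta=t\,d/dt$. We identify $I$, with its ramification filtration, with the inertia group of $\kappa((t))$ for any finite field $\kappa\subset k$. In this section, $v$ denotes the valuation with $v(t)=1$ on a completed algebraic closure $\mathbf C$ of $E$, and $\mathcal O$ is its valuation ring.

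\subsection{Last jumps from derivatives}

By Hensel's lemma, $f(t)\mapsto f(t(1+u))$ extends uniquely to a ring homomorphism $\mathcal T:E^\sep\to E^\sep[[u]]$ that is the identity modulo $u$. For rational $s>0$, consider the Tate algebra
\[
B_s:=\Big\{\sum c_iu^i\in\mathbf C[[u]]:v(c_i)+is\to\infty\Big\}
\]
with its Gauss norm. The next lemma is a form of the geometric description of the upper numbering in \cite{Del,AS}.

\begin{lemma}\label{lem:taylor}
Let $L|E$ be a finite Galois $p$-extension with last jump $w$. Then $\mathcal T(L)\subseteq B_s$ if and only if $s>w$.
\end{lemma}
\begin{proof}
Clearly $\mathcal T(E)\subseteq B_s$, so assume $L\ne E$. Write $L=k((\pi))=E[\pi]$ and $t=f(\pi)$. By Weierstrass preparation,
\[
h(Y):=f(\pi(1+Y))/t-1=U(Y)\prod_{g\in\Gal(L|E)}(Y-\varepsilon_g),\qquad\varepsilon_g:=g\pi/\pi-1,
\]
with $U\in\mathcal O[[Y]]^\times$. We have $\mathcal T(\pi)=\pi(1+h^{-1}(u))$, where $h^{-1}$ is the compositional inverse.

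Put $b:=\max_{g\ne1}v(\varepsilon_g)>0$. The formula for the Herbrand function \cite[Chapter~IV, Lemma~3]{Ser} gives $w=\sum_g\min(v(\varepsilon_g),b)$. Hence $h_1(Y):=t^{-w}h(t^bY)$ has coefficients in $\mathcal O$, and its reduction is a polynomial of degree $>1$ with a simple zero at $0$. So $h_1^{-1}$ has coefficients in $\mathcal O$. They do not tend to $0$, because a polynomial of degree $>1$ has no polynomial inverse. Thus $h^{-1}(u)=t^bh_1^{-1}(t^{-w}u)$ lies in $B_s$ exactly when $s>w$.
\end{proof}

Let $A=\F_p\oplus J$ be a finite associative algebra, where $J$ is a nilpotent ideal. On tensor products of $A$ with commutative rings, let $\sigma$ be the $p$-th power map of the second factor. The valuation of an element of $A\otimes\mathbf C$ is the least valuation of its coordinates.

A \emph{frame} of a map $\varphi:I\to1+J$ is an element $\bx\in1+J\otimes E^\sep$ with $\gamma\bx=\bx\varphi(\gamma)$ for all $\gamma\in I$. Frames exist by additive Hilbert~90, applied along the powers of $J$. The \emph{matrix} of the frame is
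\[
\ba:=\sigma(\bx)\bx^{-1}\in1+J\otimes E.
\]
Conversely, solving successive Artin--Schreier equations shows that every $\ba\in1+J\otimes E$ is the matrix of a frame of some map. Descriptions of ramification related to the next lemma appear in \cite{Abr,Ima}.

\begin{lemma}\label{lem:derivative}
Write $m:=\bx^{-1}\ba^{-1}\mathcal T(\ba)\bx=1+\sum_{i\ge1}m_iu^i$, so that $m_1=\bx^{-1}\ba^{-1}\theta(\ba)\bx$. If $h\geq0$ and $v(m_i)\ge-h$ for all $i$, then
\[
\max(\lj\varphi,\,h/2)=\max(-v(m_1),\,h/2).
\]
\end{lemma}
\begin{proof}
The element $\by:=\bx^{-1}\mathcal T(\bx)$ satisfies $\by\equiv1\bmod u$ and $\sigma(\by)=m\by$. The coordinates of $\bx$ generate the field cut out by $\varphi$. By Lemma~\ref{lem:taylor}, we have $\lj\varphi<s$ if and only if $\by\in A\otimes B_s$.

If $s>\max(-v(m_1),h/2)$, then $m-1$ has norm $<1$ in $A\otimes B_s$. The product $\by=m^{-1}\sigma(m)^{-1}\sigma^2(m)^{-1}\cdots$ therefore converges there, and $\lj\varphi<s$.

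Now suppose that $s:=-v(m_1)>h/2$ and $\by\in A\otimes B_s$. Then $\|m\|=1$, and $m$ reduces to $1+\lambda U$, where $U=t^{-s}u$ and $0\ne\lambda\in J\otimes k$. From $\|\by\|^p=\|m\by\|\le\|\by\|$ we get $\|\by\|\le1$. So $\by$ has a reduction $\bar\by\in1+J\otimes k[U]$. Choose $j$ maximal with $\lambda\in J^j\otimes k$. Modulo $J^{j+1}$, we obtain $\sigma(\bar\by)-\bar\by=\lambda U$. This is impossible, since $P^p-P$ never has degree $1$ for $P\in k[U]$. Hence $\lj\varphi\geq s$.
\end{proof}

Suppose now that $A$ has ideals $A=A_0\supseteq A_1=J\supseteq\dots\supseteq A_{h+1}=0$, with $h\ge1$ and $A_iA_j\subseteq A_{i+j}$. Consider the ring
\[
R:=\sum_n A_n\otimes t^{-n}k[[t]].
\]
Then $R/tR=\gr A\otimes k$, where $\gr A=\bigoplus A_n/A_{n+1}$. The derivation $\theta$ acts on the part of degree $n$ as multiplication by $-n$.

\begin{lemma}\label{lem:filtered}
Assume $\ba\in R$, and let $\lambda_1+\dots+\lambda_h$ be the class of $\ba^{-1}\theta(\ba)$ in $\gr A\otimes k$. Then $\lj\varphi\le h$, with equality if and only if $\lambda_h\ne0$.
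\end{lemma}
\begin{proof}
Choose a basis of $J$ adapted to the filtration. The equation $\sigma(\bx)-\bx=(\ba-1)\bx$ shows, by induction on $n$, that the coordinates of $\bx$ of degree $n$ have valuation $\ge-n/p>-n$. Thus $\bx$ lies in $R\otimes_{k[[t]]}\mathcal O$ and reduces to $1$ in $\gr A\otimes k$. Also, $\ba^{-1}$ and the coefficients of $\mathcal T(\ba)$ lie in $R$. Hence all $v(m_i)\ge-h$, and $v(m_1)=-h$ if and only if $\lambda_h\ne0$. Apply Lemma~\ref{lem:derivative}.
\end{proof}

\subsection{The lifting theorem}

A \emph{$p$-filtration} of $G$ is a chain of subgroups $G=G_1\supseteq G_2\supseteq\cdots$, ending in $1$, with $[G_i,G_j]\subseteq G_{i+j}$ and $G_i^p\subseteq G_{pi}$. Given one, let $A_n\subseteq\F_p[G]$ be spanned by the products $(g_1-1)\cdots(g_s-1)$ with $g_j\in G_{n_j}$ and $\sum n_j\ge n$. A theorem of Lazard (\cite{Laz}; see \cite[Chapter~III, \S1]{Pas}) states that
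\begin{equation}\label{eq:lazard}
G\cap(1+A_n)=G_n\qquad\text{for all }n\geq1.
\end{equation}
In particular, $g\mapsto g-1$ embeds $G_n/G_{n+1}$ in $A_n/A_{n+1}$.

\begin{definition}
A map $\varphi:I\to G$ is \emph{tight} if $w=\lj\varphi$ is an integer and $\varphi(I)$ has a $p$-filtration $(G_n)$ with $G_{w+1}=1$ and $\lj(\varphi\bmod G_{n+1})\le n$ for all $n\geq0$.
\end{definition}

\begin{theorem}\label{thm:lift}
Let $G$ be anisotropic and $N=G[p]$. Let $\bar\varphi:I\to G/N$ be tight, with last jump $w$. Then the smallest last jump of a lift of $\bar\varphi$ to $G$ is $pw$, and all lifts are tight.
\end{theorem}
\begin{proof}
We may assume that $\bar\varphi$ is surjective. Let $(\bar G_n)$ be its $p$-filtration. Given an integer $h\ge\max(pw,1)$, let $G_n$ be the preimage of $\bar G_n$ for $n\le h$, and put $G_n=1$ for $n>h$. This is a $p$-filtration: if $i+j>h$, then $G_i$ or $G_j$ lies in $N$, and if $pi>h$, then $G_i$ lies in $N$. Intersecting it with the image shows that a lift with last jump $h$ is tight.

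This settles the case $w=0$. For $w\geq1$, it suffices to find one lift $\varphi$ with last jump $pw$. Indeed, no map $\chi:I\to N$ has last jump $pw$, so $\lj(\varphi\chi)=\max(pw,\lj\chi)$.

Take $h=pw$ and filter $\F_p[G]$ as above. Every subspace between $A_{n+1}$ and $A_n$ is an ideal. Choose $A_{h+1}\subseteq W\subseteq A_h$ such that $W/A_{h+1}$ is complementary to the image of $N$. Give $A:=\F_p[G]/W$ the induced filtration, again written $(A_n)$. Then $G\subseteq1+A_1$, equation \eqref{eq:lazard} still holds, $A_{h+1}=0$, and $1+A_h=N$.

\emph{Step 1: some lift has a frame whose matrix lies in $R$.}
Start with any lift $\varphi$ and any frame $\bx$. Suppose that $\ba=\ba'+b$ with $\ba'\in R$ and $b\in A_n\otimes E$; this holds for $n=1$. Solve $\sigma(y)-y=b$ in $A_n\otimes E^\sep$, and put $\chi(\gamma)=\gamma y-y\in A_n$. Modulo $A_{n+1}$, the ideal $A_1$ annihilates $A_n$ on both sides. It follows that, modulo $A_{n+1}$, the element $\bx-y$ is a frame of $\varphi':=\varphi\cdot(1-\chi)$ with matrix $\ba'$.

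If $n=h$, then $\varphi'$ is the required lift. If $n<h$, then both $\varphi$ and $\varphi'$ have last jump $\le n$ modulo $A_{n+1}$. For $\varphi$ this follows from tightness of $\bar\varphi$, and for $\varphi'$ from Lemma~\ref{lem:filtered}. The same bound then holds for $\chi$, so
\[
b\in\sigma(c)-c+A_n\otimes t^{-n}k[[t]]+A_{n+1}\otimes E
\]
for some $c\in A_n\otimes E$. Replacing $\bx$ by $(1-c)\bx$ takes us from $n$ to $n+1$.

\emph{Step 2: the classes $\lambda_n$ for $w\le n<h$.}
Let $\varphi$ and $\ba\in R$ be as in Step~1. For $w\le n<h$, the map $\varphi\bmod A_{n+1}$ has the same kernel as $\bar\varphi$. Lemma~\ref{lem:filtered}, applied to $A/A_{n+1}$, gives $\lambda_w\ne0$ and $\lambda_n=0$ for $w<n<h$.

View $V:=G_w/N$ as a subspace of $A_w/A_{w+1}$. Modulo the preimage of $V$ in $A_w$, the map $\varphi$ factors through $G/G_w$, and so has last jump $<w$. The same lemma shows $\lambda_w\in V\otimes k$.

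\emph{Step 3: we have $\lambda_h=\lambda_w^p$.}
Put $\Lambda=\ba^{-1}\theta(\ba)$. Then $\theta^j(\ba)=\ba P_j$, where $P_1=\Lambda$ and $P_{j+1}=\Lambda P_j+\theta(P_j)$. Since $\theta^p=\theta$, we obtain
\[
\Lambda=P_p=\Lambda^p+\theta^{p-1}(\Lambda)+\Sigma,
\]
where $\Sigma$ is a sum of products of between $2$ and $p-1$ factors $\theta^i(\Lambda)$. Compare the parts of degree $h=pw$ in $R/tR$. The term $\theta^{p-1}(\Lambda)$ contributes nothing, because $p\mid h$. By Step~2, only components of degree $\le w$ can contribute to a product of at least two factors. So $\Sigma$ contributes nothing, and $\Lambda^p$ contributes $\lambda_w^p$.

\emph{Step 4: we have $\lambda_w^p\ne0$.}
As $(g-1)^p=g^p-1$, the $p$-th power map of $\gr A$ restricts to the map $V\to N$ induced by $g\mapsto g^p$. If $p=2$, it follows that $\lambda_w^2=\sq_V(\lambda_w)\ne0$.

If $p$ is odd, the elements of $V$ commute in $\gr A$, since $[G_w,G_w]\subseteq N\subseteq G_{2w+1}$. So $V\to N$ is linear, and it is injective because $N=G[p]$. The $p$-th power map on $V\otimes k$ is its Frobenius-semilinear extension, which is injective as well.

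In both cases $\lambda_h\ne0$, so $\lj\varphi=pw$ by Lemma~\ref{lem:filtered}.
\end{proof}

\begin{remark}\label{rmk:isotropic}
Steps 1--3 only require $G$ to be $p$-central. Suppose that $p=2$, that $V=G/G[2]$ is elementary abelian, and that $\sq_V(\xi)=0$ with $0\ne\xi\in V\otimes k$. The map $\bar\varphi:I\to V$ given by $\xi t^{-1}$ has $w=1$ and $\lambda_1=\xi$. Hence $\lambda_2=0$, and some lift has last jump $<2$. Every lift has last jump $>1$. Otherwise its image would equal its last ramification group, and so would be elementary abelian and contained in $G[2]$.
\end{remark}

We now pass to finite residue fields. For abelian $G/N$, the next lemma is close to the invariance under unramified twists proved in \cite{GS2}.

\begin{lemma}\label{lem:descent}
Let $\kappa$ be finite, let $N\subseteq G$ be central and elementary abelian, and let $\bar\varphi:\Gamma_{\kappa((t))}\to G/N$ be a map. If $\bar\varphi|_I$ has a lift with last jump $\le s$, then so does $\bar\varphi$.
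\end{lemma}
\begin{proof}
Choose a lift $\varphi$ of $\bar\varphi$. There is a unique $\chi\in\Hom(I,N)=N\otimes D_k$ that involves only terms $t^{-i}$ with $i>s$ and satisfies $\lj(\varphi|_I\cdot\chi)\le s$. Conjugation by $\Gamma_{\kappa((t))}$ preserves the filtration of $I$, changes $\varphi|_I$ by inner automorphisms of $G$, and acts on $N\otimes D_k$ through $\Gal(k|\kappa)$. By uniqueness, $\chi\in N\otimes D_\kappa$. So $\chi$ extends to $\Gamma_{\kappa((t))}$.
\end{proof}

\begin{corollary}\label{cor:local}
Let $G$ be admissible and $\kappa$ finite. Every map $I\to G$ is tight, and in particular has integral last jump. If $\bar\varphi:\Gamma_{\kappa((t))}\to G/G[p]$ has last jump $w$, then the smallest last jump of a lift to $G$ is $pw$.
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:lift}, Lemma~\ref{lem:descent} and induction on $|G|$.
\end{proof}

\section{Admissible groups}

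Let $g$ be the genus of $K$. For a divisor $D$, the divisor $\fl{D/p}$ is formed coefficientwise. The following lemma is essentially known; compare \cite[Section~4]{Lag} and \cite[Section~2]{Gun2}.

\begin{lemma}\label{lem:RR}
Let $D=\sum D_P\cdot P$ be an effective divisor with $\deg D>2g-2$. Then the homomorphism
\[
\Hom(\Gamma_K,\F_p)\longrightarrow W_D:=\bigoplus_P\Hom(\Gamma_{K_P},\F_p)/\{\chi:\lj\chi\le D_P\}
\]
is surjective, and its kernel has order $p\,q^{\deg D-\deg\fl{D/p}}$.
\end{lemma}
\begin{proof}
Let $\mathbb A$ be the adele ring and $\mathbb A(D)$ the group of adeles with divisor $\geq-D$. With $\wp(x)=x^p-x$, we have a commutative diagram with exact rows
\[
\begin{array}{ccccccccc}
0&\to&K/\F_p&\xrightarrow{\wp}&K&\to&\Hom(\Gamma_K,\F_p)&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\mathbb A/\mathbb A(\fl{D/p})&\xrightarrow{\wp}&\mathbb A/\mathbb A(D)&\to&W_D&\to&0.
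\end{array}
\]
By Riemann--Roch, the middle vertical arrow is surjective. Moreover, the ratio $|\mathrm{ker}|/|\mathrm{coker}|$ is $p^{-1}q^{\deg\fl{D/p}+1-g}$ for the left arrow and $q^{\deg D+1-g}$ for the middle one. The snake lemma gives the claim.
\end{proof}

Put
\[
\Phi_r(X):=\frac{Z_K(q^rX)\,Z_K(q^{(p-1)r}X^p)}{Z_K(X)\,Z_K(q^{pr}X^p)}.
\]

\begin{lemma}[Counting lifts]\label{lem:fibre}
Let $G$ be anisotropic, let $N=G[p]$ have order $p^r$, and assume that all maps $I\to G/N$ are tight. Let $\bar\varphi:\Gamma_K\to G/N$ be a map, and put $d=\deg\asc(\bar\varphi)$. Then
\[
\frac1{|N|}\sum_{\varphi\text{ lifting }\bar\varphi}X^{\deg\asc(\varphi)}
=\Phi_r(X)\,\big(q^{(p-1)r}X^p\big)^d+\frac{R_{\bar\varphi}(X)}{Z_K(X)},
\]
where $R_{\bar\varphi}\in\Q[X]$ is zero whenever $pd>2g-2$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:lift}, each $\asc(\varphi)$ is an integral divisor $\geq p\asc(\bar\varphi)$. So $Z_K(X)$ times the left-hand side equals
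\[
\sum_{D\ge p\asc(\bar\varphi)}\frac{|\{\varphi\text{ lifting }\bar\varphi:\asc(\varphi)\le D\}|}{|N|}X^{\deg D}.
\]
Fix a lift $\varphi_0$, and write $D=p\asc(\bar\varphi)+D'$. By Theorem~\ref{thm:lift} and Lemma~\ref{lem:descent}, there is a local lift with last jump $\le D_P$ at each place $P$, and $\varphi_0$ is such a lift at almost all places. The condition $\asc(\varphi_0\chi)\le D$ therefore says that $\chi$ has a prescribed image in $N\otimes W_D$. If $\deg D>2g-2$, then Lemma~\ref{lem:RR} shows that the summand is
\[
\big(q^{(p-1)r}X^p\big)^d\cdot q^{r(\deg D'-\deg\fl{D'/p})}X^{\deg D'}.
\]
Using this expression for all $D$ changes the sum by a polynomial, which is zero if $pd>2g-2$.

Finally, write $D'=D_0+pD_1$, where $D_0$ has coefficients in $\{0,\dots,p-1\}$. The sum over $D_0$ gives $Z_K(q^rX)/Z_K(q^{pr}X^p)$, and the sum over $D_1$ gives $Z_K(q^{(p-1)r}X^p)$.
\end{proof}

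\begin{theorem}\label{thm:main}
Let $G$ be admissible of exponent $p^e$.
\begin{enumerate}
\item For every $K$, the series
\[
\mathcal F_{K,G}(X_0,\dots,X_{e-1}):=\frac1{|G|}\sum_{\varphi\in\Hom(\Gamma_K,G)}\ \prod_{i=0}^{e-1}X_i^{\deg\asc(\varphi\bmod G[p^i])}
\]
is a rational function, and so is $F_{K,G}(X)$.
\item If $K=\F_q(T)$, then \eqref{eq:product} holds.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $\bar G=G/G[p]$ and $r=r_1$. Lemma~\ref{lem:fibre} applies by Corollary~\ref{cor:local}, and only finitely many $R_{\bar\varphi}$ are nonzero. Summing over $\bar\varphi$ gives
\begin{equation}\label{eq:recursion}
F_{K,G}(X)=\Phi_r(X)\,F_{K,\bar G}\big(q^{(p-1)r}X^p\big)+R(X)/Z_K(X)
\end{equation}
with a polynomial $R$. In the same way,
\[
\mathcal F_{K,G}=\Phi_r(X_0)\,\mathcal F_{K,\bar G}\big(q^{(p-1)r}X_0^pX_1,X_2,\dots,X_{e-1}\big)+\mathcal R/Z_K(X_0)
\]
with $\mathcal R\in\Q[X_0,\dots,X_{e-1}]$. Both claims follow by induction on $e$.

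(b) Here $g=0$, so $R=0$. Put $Y_1=X$ and $Y_{i+1}=q^{(p-1)r_i}Y_i^p$. Iterating \eqref{eq:recursion} gives
\[
F_{K,G}(X)=\prod_{i=1}^e\Phi_{r_i}(Y_i)=\frac{Z_K(Y_{e+1})}{Z_K(X)}\prod_{i=1}^e\frac{Z_K(q^{r_i}Y_i)}{Z_K((q^{r_i}Y_i)^p)}.
\]
This is \eqref{eq:product}, since $q^{r_i}Y_i=(q^{c_i}X)^{p^{i-1}}$ for all $i\geq1$, and $r_i=0$ for $i>e$.
\end{proof}

\begin{remark}
For abelian $G$, the series $\mathcal F_{K,G}$ is the one in \cite{Gun2}, up to a monomial change of variables. Since subgroups of admissible groups are admissible, M\"obius inversion shows that (a) remains true when only surjective maps, that is, field extensions, are counted.
\end{remark}

\begin{corollary}
Let $G\ne1$ be admissible. For every $K$, there is a constant $C>0$ such that
\[
|\{\varphi\in\Hom(\Gamma_K,G):\deg\asc(\varphi)=n\}|\sim Cq^{(1+r_1)n}\qquad\text{for integers }n\to\infty.
\]
\end{corollary}
\begin{proof}
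We have $r_2\le r_1$. For odd $p$, this holds because the $p$-th power map $G[p^2]/G[p]\to G[p]$ is injective. For $p=2$, it holds because fewer than $r_2$ quadratic forms in $r_2$ variables have a nontrivial common zero over $\overline\F_2$.

By induction, $F_{K,\bar G}(q^{(p-1)r_1}X^p)$ therefore converges on a disc of radius larger than $q^{-1-r_1}$. By \eqref{eq:recursion}, the only pole of $F_{K,G}$ with $|X|\le q^{-1-r_1}$ is the simple pole of $Z_K(q^{r_1}X)$ at $q^{-1-r_1}$. The remaining factors of that term are positive there.
\end{proof}

\section{Other groups}

\subsection{Last jumps for $H_n$ and $M_n$}

Let $G$ be $H_n$ or $M_n$. Then $G/\langle z\rangle=\Z/p^m\times\Z/p$, where $m=n$ or $m=n-1$, respectively. For $f\in E$, let $|f|$ be its pole order. Let $|f|_p$ be the largest positive multiple $i$ of $p$ such that $t^{-i}$ occurs in $f$. Both numbers are taken to be $0$ if there is no relevant term.

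A map $I\to G/\langle z\rangle$ is a pair $(\psi,\beta)$, where $\beta\in D_k$ and $\psi$ is given by a unique Witt vector $(f_0,\dots,f_{m-1})$ with $f_j\in D_k$. By Schmid's formula (see \cite{Gar}),
\[
w:=\lj\psi=\max_jp^{m-1-j}|f_j|.
\]
Put $\alpha:=f_0$. Let $\omega_-$ and $\omega_+$ be the least and greatest values of $|i\alpha+j\beta|$ for $(i,j)\in\F_p^2\setminus\{0\}$. Put $\eta:=0$ for $H_n$, and $\eta:=\sum_{j<m}f_j^{p^{m-j}-1}\theta f_j$ for $M_n$. In the latter case $|\eta|=pw$, since the nonzero summands have distinct pole orders.

The next lemma should be compared with the computations for groups of order $p^3$ in \cite{Eld}, and with the equations for groups of class two and odd order in \cite{GS1}.

\begin{lemma}\label{lem:mu}
The smallest last jump of a lift of $(\psi,\beta)$ to $G$ is
\[
\mu(\psi,\beta)=\max\big(w,\ \omega_++\omega_-/p,\ |\eta-\alpha\theta\beta|_p\big).
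\]
\end{lemma}
\begin{proof}
We may assume $(\psi,\beta)\neq0$. The group $H_n$ is the fiber product over $\Z/p$ of $\Z/p^n$ and the group $H_1$ of unitriangular $3\times3$ matrices. The lifts of $(\alpha,\beta)$ to $H_1$ correspond to
\[
\ba=\begin{pmatrix}1&\alpha&c\\0&1&\beta\\0&0&1\end{pmatrix},\qquad c\in D_k.
\]
If $x_1^p-x_1=\alpha$ and $x_2^p-x_2=\beta$, then the entries of $m_1$ above the diagonal are
\[
\theta\alpha,\qquad\theta\beta,\qquad\theta c-\alpha\theta\beta+\xi,\quad\text{where }\xi:=x_2\theta\alpha-x_1\theta\beta.
\]
A change of $(\alpha,\beta)$ by $\GL_2(\F_p)$ multiplies $\xi$ by the determinant. To compute $v(\xi)$, we may thus assume $|\alpha|=\omega_-$. If $\omega_-=0$, then $v(\xi)\ge-\omega_+$. Otherwise $-v(\xi)=\omega_++\omega_-/p\notin\Z$. (When $\omega_-=\omega_+$, this uses that the leading coefficients of $\alpha$ and $\beta$ are independent over $\F_p$.)

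For $H_n$, use this matrix algebra, and account for $\psi$ afterwards by taking the maximum with $w$. For $M_n$, we enlarge the algebra as follows. Lift $\psi$ to $\Z/p^n$ by appending $f_m=0$. The Artin--Hasse exponential $\mathrm{AH}$ gives a homomorphism $(f_j)\mapsto\prod_j\mathrm{AH}(f_jS^{p^j})$ from Witt vectors of length $n$ to units modulo $S^{p^m+1}$. It embeds $\Z/p^n$ in the unit group of $A':=\F_p[S]/(S^{p^m+1})$, and sends $p^m$ to $1+S^{p^m}$. The resulting matrix $\ba'$ satisfies
\[
\ba'^{-1}\theta(\ba')=\sum_{l=0}^m\Big(\sum_{j\le l}f_j^{p^{l-j}-1}\theta f_j\Big)S^{p^l}.
\]
The last coefficient is $\eta$, and the largest pole order among the others is $w$. Take the fiber product over $\F_p$ of $A'$ and the algebra spanned by $H_1$, and identify $S^{p^m}$ with the elementary matrix $e_{13}$. The image of $H_n$ in this algebra is $M_n$. As $c$ varies, we obtain all lifts of $(\psi,\beta)$.

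In both cases, all $v(m_i)\ge-h$ for $h:=\max(|\alpha|+|\beta|,|c|,|\eta|)$. This follows as in Lemma~\ref{lem:filtered}, on giving $e_{12},e_{23},e_{13},S$ the weights $|\alpha|,|\beta|,h,h/p^m$. If $h=|\alpha|+|\beta|$, then both the last jump and $-v(m_1)$ are at least $\omega_+\ge h/2$. Otherwise $-v(m_1)=h$, because the leading terms of $\eta$ and $\theta c$ cannot cancel. Either way, Lemma~\ref{lem:derivative} shows that the last jump equals $-v(m_1)$. The lift to $G$ therefore has last jump
\begin{equation}\label{eq:lj}
\max\big(w,\ \omega_++\omega_-/p,\ |\eta+\theta c-\alpha\theta\beta|\big).
\end{equation}
Now minimize over $c$, noting that $\theta c$ runs through $D_k$.
\end{proof}

\subsection{Fractional exponents}\label{ss:frac}

For odd $p$, Elder and Keating \cite{EK} showed that every non-abelian $p$-group occurs with \emph{some} non-integral jump. By Corollary~\ref{cor:local} and the argument below, the \emph{last} jump of a map to $G$ can be non-integral exactly when $G$ is not $p$-central.

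\begin{lemma}\label{lem:frac}
Let $P$ be a place of $K$ of degree prime to $p$. If some map $\Gamma_{K_P}\to G$ has non-integral last jump, then $F_{K,G}(X)$ is not a power series in $X$.
\end{lemma}
\begin{proof}
Let $U$ be the affine curve obtained by removing $P$ and another place $P'$. Then $H^2(\pi_1(U),\F_p)=0$. Also, $\Hom(\pi_1(U),\F_p)\to\Hom(\Gamma_{K_P},\F_p)$ is surjective by strong approximation. By induction along a central series, the given map extends to $\pi_1(U)$.

Twist this extension by a central Artin--Schreier character whose defining function has a single pole, at $P'$, of large order prime to $p$. The last jump at $P'$ becomes an integer, and the one at $P$ is unchanged. The latter has a power of $p$ as its denominator, so $\deg\asc\notin\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(a)]
One direction follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:groups}(b). If $G$ is not $p$-central, it contains some $H_n$ or $M_n$. Take $\psi=(t^{-1},0,\dots,0)$ and $\beta=t^{-b}$ with $b=p^n+1$. As $p\nmid b+1$, Lemma~\ref{lem:mu} gives $\mu=b+1/p$. By Lemma~\ref{lem:descent}, this last jump occurs over every $K_P$. The degrees of the places of $K$ have greatest common divisor $1$, so Lemma~\ref{lem:frac} applies.
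\end{proof}

\subsection{Irrational Euler products}

The next lemma is in the spirit of Estermann's theorem \cite{Est}. Since we only need irrationality, we can argue algebraically.

\begin{lemma}\label{lem:euler}
Let $f\in1+Y\Z[Q][[Y]]$ be a rational function of $Q$ and $Y$. Suppose that the product $\prod_Pf(q^{\deg P},Y^{\deg P})$ over the places of $\F_q(T)$ is rational.
\begin{enumerate}
\item There is an integer $M\ge1$ such that, for all large primes $\ell$, every zero $y$ of $f(q^\ell,Y)$ satisfies $y^M\in q^\Z$.
\item Let $c\in\Q$. If $f(Q,Q^{-c}W)$ tends locally uniformly, as $Q\to\infty$, to a polynomial with a root $\omega$, then $f(Q,Q^{-c}\omega)=0$ for infinitely many powers $Q$ of $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $f(q^e,Y)=\prod_\rho(1-\rho Y)^{n_e(\rho)}$ for $e\geq1$, and write the Euler product as $\prod_\rho(1-\rho Y)^{n_0(\rho)}$. There is a constant $C$ with $\sum_\rho|n_e(\rho)|\le C$ for all $e\ge0$. In particular, each $\rho$ that occurs has degree $\le C$ over $\Q$.

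Write $-Y\partial_Y\log f=\sum_is_i(Q)Y^i$ with $s_i\in\Z[Q]$. Let $b_e\sim q^e$ be $e$ times the number of places of degree $e$. Fix $d\geq1$. For every prime $j\nmid d$, comparing logarithmic derivatives in degree $dj$ gives
\begin{equation}\label{eq:powersum}
\sum_\rho n_0(\rho)(\rho^d)^j-\sum_{e\mid d}b_e\sum_\rho n_e(\rho)(\rho^{d/e})^j=\sum_{e\mid d}b_{ej}\,s_{d/e}(q^{ej}).
\end{equation}
The right-hand side is a fixed polynomial in $q^j$.

Write $\rho\approx\rho'$ if $\rho/\rho'$ is a root of unity. Let $\ell>C$ be prime and let $n_\ell(\rho_0)\ne0$. By the Vandermonde determinant, $\sum_{\rho\approx\rho_0}n_\ell(\rho)\rho^i\ne0$ for some $1\le i\le C$. Take $d=i\ell$ and $\gamma=\rho_0^i$, and put
\[
S_0:=\sum_{\rho^d\approx\gamma}n_0(\rho)\rho^d/\gamma,\qquad
S_e:=\sum_{\rho^{d/e}\approx\gamma}n_e(\rho)\rho^{d/e}/\gamma\quad(e\mid d).
\]
Then $S_\ell\ne0$. All these numbers are sums of at most $C$ roots of unity of degree $\le C^2$, so they lie in a finite set independent of $\ell$.

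Suppose that $\gamma\not\approx q^a$ for all $a\in\Z$. Restrict \eqref{eq:powersum} to primes $j$ congruent to $1$ modulo a sufficiently divisible integer, and collect equivalent bases. We obtain a non-degenerate exponential sum in $j$ with infinitely many zeros. By the Skolem--Mahler--Lech theorem, all its coefficients vanish. In particular, $S_0=\sum_{e\mid d}b_eS_e$. The largest $e\mid d$ with $S_e\ne0$ is a multiple of $\ell$, and it exceeds each smaller divisor of $d$ by at least $\ell-C$. Its term dominates when $\ell$ is large, a contradiction.

So $\rho_0^i$ is an integral power of $q$ times a root of unity of bounded degree, which proves (a).

(b) By Hurwitz's theorem, there are zeros of $f(q^\ell,q^{-c\ell}W)$ tending to $\omega\neq0$. By (a), they lie in a fixed closed discrete subset of $\mathbb C^\times$. So they eventually equal $\omega$.
\end{proof}

Together with Lemma~\ref{lem:groups}(a), the next result proves Theorem~\ref{thm:C}.

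\begin{theorem}\label{thm:irr}
If $G$ is $H_n$ or $M_n$, then $F_{\F_q(T),G}(X)$ is not a rational function of any root of $X$.
\end{theorem}
\begin{proof}
Let
\[
f(Q,X)=\sum_vf_v(Q)X^v:=\frac1{|G|}\sum_{\varphi:\Gamma_{\F_Q((t))}\to G}X^{\lj\varphi}.
\]
By \eqref{eq:lj}, the exponents $v$ lie in $\frac1p\Z$. For groups of class two, the local--global principle \cite[Theorem~1.1]{GS2} states that
\[
F_{\F_q(T),G}(X)=\prod_Pf(q^{\deg P},X^{\deg P}).
\]
Suppose that this is rational in a root of $X$. Being a power series in $Y=X^{1/p}$, it is then rational in $Y$.

Let $\tau(v):=\fl v-\fl{v/p}$. By Lemma~\ref{lem:descent},
\[
\nu(v):=\sum_{v'\le v}f_{v'}(Q)=Q^{\tau(v)}\,\big|\{(\psi,\beta)\text{ with coefficients in }\F_Q:\mu(\psi,\beta)\le v\}\big|.
\]
We compute $\nu(v)$ in each case below. The formulas show that $\nu(v)\in\Z[Q]$, and that the sum of the absolute values of its coefficients grows at most polynomially in $v$. They also show that $f$ is rational in $Q$ and $Y$. Indeed, once the summation variables are split into congruence classes, $\sum_v\nu(v)X^v$ is a finite combination of generating functions of lattice points in rational polyhedra. So Lemma~\ref{lem:euler} applies.

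In the first two cases, we substitute $X^{1/p}=Q^{-r/p}W$ for a suitable $r$. A term $g_v(Q)X^v$ then has order of magnitude $Q^{-\delta}$, where $\delta=rv-\deg g_v$. We call $\delta$ its \emph{deficit}. The deficits will grow at least linearly in $v$. Hence, as $Q\to\infty$, each series is governed, locally uniformly in $W$, by its terms of least deficit.

\medskip
\emph{Case 1: $G=M_n$, or $G=H_n$ with $n\ge2$.}
The subgroup $G_0=\langle x^p,y,z\rangle$ is abelian and has a direct factor $C_p$. Its rank is $r=2$ for $M_n$ and $r=3$ for $H_n$. The pairs with $\alpha=0$ contribute the local generating function $f^0$ of $G_0$. By \cite[Theorem~4.2(b)]{Gun1},
\[
f^0=\prod_{i\ge0}\frac{1-(Q^{c_i}X)^{p^i}}{1-(Q^{c_{i+1}}X)^{p^i}},
\]
where the $c_i$ belong to $G_0$, so that $c_1=r$ and $c_i<r$ for $i\ne1$. Thus $f^0$ tends to $1+W^p+\dots+W^{p(p-1)}$, and it vanishes at the roots of this polynomial for every $Q$.

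Now fix $\psi$ with $a:=|\alpha|\ge1$. Put $B:=\fl{v-a/p}$, and let $w_a:=v$ for $H_n$ and $w_a:=(a+B)/p$ for $M_n$. Note that $\fl v\le a+B$. We claim that $\mu\le v$ is equivalent to
\begin{equation}\label{eq:conditions}
w\le w_a,\qquad|\beta|\le B,\qquad|\eta-\alpha\theta\beta|_p\le v.
\end{equation}
Assume $\mu\le v$. If $|\beta|>a$, then $\omega_++\omega_-/p=|\beta|+a/p$, so $|\beta|\le B$. If $|\beta|\le a$, then $v\ge2a$, since $w\ge pa$ for $H_n$ and $|\eta|\ge p^{n-1}a>|\alpha\theta\beta|$ for $M_n$. Again $|\beta|\le B$. For $M_n$, the third condition now forces $pw\le a+B$. Conversely, $w\le w_a$ implies $w\le v$ and $a\le B$. Together with $|\beta|\le B$, this gives $\omega_++\omega_-/p\le v$, and the claim follows.

Given the first two conditions, the third imposes one equation for each multiple $i$ of $p$ with $v<i\le a+B$. That equation determines the coefficient of $t^{-(i-a)}$ in $\beta$ from the coefficients of larger pole order. So the pairs with $\alpha\ne0$ contribute
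\[
\nu'(v)=\sum_{\substack{a\geq1,\ p\nmid a\\ p^{m-1}a\le w_a}}n_a\,Q^{\tau(v)+\tau(B)-\fl{(a+B)/p}+\fl{v/p}}
\]
to $\nu(v)$. Here $n_a=(Q-1)Q^{\tau(a)-1+\fl{w_a}-\fl{w_a/p^{m-1}}}$ is the number of possible $\psi$, and $\deg n_a\le\fl{w_a}$. Therefore
\[
\deg\nu'(v)\le\fl v+\tau(v-1/p)+(r-2)\tau(v).
\]
The first $v$ with $\nu'(v)\ne0$ is $v_0=p^{n-1}$ for $H_n$, and $v_0=p^{n-1}-1+1/p$ for $M_n$. At $v_0$, only $a=1$ contributes, and the bound is an equality. Moreover, $\tau(v_0+1-1/p)=\tau(v_0-1/p)$.

It follows that all terms of $f-f^0$ have positive deficit, growing at least linearly. Among those with $v\in v_0+\Z$, the term $v_0$ has strictly the least deficit. In particular, $f$ and $f^0$ have the same limit.

Let $\zeta$ be a primitive $p$-th root of unity. By Lemma~\ref{lem:euler}(b) and its proof, for $Q=q^\ell$ with $\ell$ a large prime, $f-f^0$ vanishes at all $W$ with $W^p=\zeta$. Averaging against a character over these $p$ points shows that its part with $v\in v_0+\Z$ vanishes there too. This is impossible for large $Q$, because the term $v_0$ dominates.

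\medskip
\emph{Case 2: $G=H_1$ and $p$ is odd.}
Take $r=3p/(p+1)$. The number $|\alpha\theta\beta|_p$ is invariant under $\GL_2(\F_p)$, since $\alpha\theta\alpha$, $\beta\theta\beta$ and $\alpha\theta\beta+\beta\theta\alpha$ lie in the image of $\theta$.

Consider the pairs with $(\omega_-,\omega_+)=(a,b)$, where $b+a/p\le v$. Their number is a polynomial in $Q$ of degree $\tau(a)+\tau(b)$. It is a power of $Q$ times a polynomial that depends only on which of $a=0$ and $a=b$ hold. Let $c$ be the number of multiples of $p$ in $(v,a+b]$. If $a+b$ is one of them, no such pair has $\mu\le v$. Otherwise, normalizing $|\alpha|=a$ and solving for coefficients of $\beta$ as in Case~1 shows that a proportion $Q^{-c}$ of them do. Their contribution to $\nu(v)X^v$ has deficit
\[
\Delta=rv-\tau(v)-\tau(a)-\tau(b)+c.
\]
Since $a+b\le2pv/(p+1)$ and $c\ge\fl{(a+b)/p}-\fl{v/p}$, we have
\begin{equation}\label{eq:deficit}
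\Delta\ge\frac{3v}{p+1}-3+\frac3p.
\end{equation}
This is positive for $v\ge p$.

For $v=j+i/p<p$ with integers $j$ and $0\le i<p$, put $e=2j-a-b\ge0$. Then $\Delta=e+c-3(j-i)/(p+1)$. If $b=j$, then $j-i\le e$, so $\Delta\ge0$, with equality only if $i=j$. If $b<j$, then either $e+c\ge3$, or $e=2$, $c=0$ and $j\le(p+1)/2$. In both cases $\Delta>0$. Moreover, $\deg\nu(1)=2$ and $\deg\nu(1+1/p)=3$. Hence $f$ tends to a non-constant polynomial in $W^{p+1}$.

As in Case~1, the part of $f$ with $v\in p+(1+1/p)\Z$ must vanish at a root of this polynomial for infinitely many $Q$. We examine its terms.
\begin{itemize}
\item Those with $v<p$ have $v=j+(j+1)/p$, where $0\le j\le p-2$. Such a number is neither an integer nor of the form $b+a/p$ with $0\le a\le b$. So $f_v=0$ by \eqref{eq:lj}.
\item We have $\deg\nu(p)=3(p-1)$, attained by $a=b=p-1$, whereas $\deg\nu(p-1/p)$ is smaller. So the term $v=p$ has deficit $3/(p+1)$.
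\item Those with $v>p$ have deficit greater than $3/p$, by \eqref{eq:deficit}.
\end{itemize}
So the term $v=p$ dominates, which is again a contradiction.

\medskip
\emph{Case 3: $G=H_1$ and $p=2$.}
Here $\mu=|\alpha|+|\beta|$ (compare the count of dihedral extensions in \cite{GS2}). From $\sum_\alpha X^{|\alpha|}=(1-X)(1+QX)/(1-QX^2)$, we obtain
\[
f(Q,X)=\frac{(1-X)(1+QX)\big(1+2Q(Q-1)X-Q^3X^2\big)}{(1-Q^2X^2)^2}.
\]
The quadratic factor has reciprocal roots $Q\big(1-Q\pm\sqrt{Q^2-Q+1}\big)$. As $(Q-1)^2<Q^2-Q+1<Q^2$, they are conjugate irrationals, and their absolute values differ. No positive power of either is rational, contradicting Lemma~\ref{lem:euler}(a).
\end{proof}

\subsection{Characteristic two}\label{ss:two}

Let $p=2$. Call $G$ \emph{critical} if it is not admissible but all its proper subgroups are. Call it \emph{isotropic} if $G[2]$ is central, $V=G/G[2]$ is elementary abelian, and $\sq_V$ has a nontrivial zero over $k$. The next proof is modeled on Serre's argument for ideals stable under Steenrod operations \cite{Ser2}.

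\begin{lemma}\label{lem:two}
Let $N=G[2]$ be central in $G$, and let $\bar G=G/N$ be critical. Then $\bar G$ is neither isotropic nor isomorphic to any $M_n$.
\end{lemma}
\begin{proof}
Suppose $\bar G=M_n$, so that $n\ge3$. Lift $x,y$ to $G$. Then $z=[x,y]$ lies in $x^{2^{n-1}}N$, so it commutes with $x$ and has order $4$. Hence $[z,y]=z^{2^{n-1}}=1$. The identity \eqref{eq:comm} then gives $z^2=1$, a contradiction.

Suppose that $\bar G$ is isotropic, and put $N'=\bar G[2]$ and $V=\bar G/N'$. A proper subgroup surjecting onto $V$ would also be isotropic. So $N'$ is the Frattini subgroup of $\bar G$. Commutators in $G$ therefore induce a bilinear map $\langle\,,\rangle:N'\times V\to N$, and squaring induces an injective linear map $s:N'\to N$. Let $b:V\times V\to N'$ be the commutator, which is the polarization of $\sq=\sq_V$. The identity $[g^2,h]=[g,h]^2[[g,h],g]$ becomes
\[
\langle\sq(g),h\rangle=s(b(g,h))+\langle b(g,h),g\rangle\qquad(g,h\in V).
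\]
Extend $s$, $b$ and $\langle\,,\rangle$ linearly to $k$, and consider the cubic polynomial map
\[
\xi\longmapsto\langle\sq(\xi),\xi\rangle-s(b(\xi,\sigma\xi))
\]
on $V\otimes k$. By the identity above, its coefficients at $\xi_i^3$ and $\xi_i^2\xi_j$ vanish. It thus involves only squarefree monomials. It also vanishes on $V$, so it is zero.

Let $\xi\ne0$ be a zero of $\sq$. Then $b(\xi,\sigma\xi)=0$, so $\sq$ vanishes on the span of $\xi$ and $\sigma\xi$. This span is a plane, because $\sq$ has no nontrivial zero in $V$. It therefore meets $V'\otimes k$ nontrivially, for any hyperplane $V'\subset V$. The preimage of $V'$ is then a proper subgroup of $\bar G$ that is not admissible, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(b)]
By Theorem~\ref{thm:main}, it suffices to show that every critical $G$ has $F_{\F_q(T),G}\notin\Q(X)$ for some $q$. For $M_n$, this is Theorem~\ref{thm:irr}. For isotropic $G$, it follows from Remark~\ref{rmk:isotropic} and Lemmas~\ref{lem:descent} and~\ref{lem:frac}, taking $q$ with $\xi\in V\otimes\F_q$.

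For every other critical $G$, we prove by induction on $|G|$ that $F_{\F_q(T),G}$ is irrational and that all maps $I\to G$ are tight.

If $G$ is not $2$-central, then $G=H_n$ by Lemma~\ref{lem:groups}(a), and Theorem~\ref{thm:irr} gives irrationality. A map to $H_1$ with $\alpha=0$ or $\beta=0$ has abelian image, so it is tight. Any other map to $H_1$ has last jump $h=\max(|\alpha|+|\beta|,|c|)$ by \eqref{eq:lj}. It is tight for the filtration that gives $e_{12},e_{23},e_{13}$ the weights $|\alpha|,|\beta|,h$. Finally, $H_n\subseteq\Z/2^n\times H_1$, and a pair of tight maps is tight for the product filtration.

Now let $N=G[2]$ be central, and put $\bar G=G/N$. If $\bar G$ were admissible, then $G$ would not be anisotropic, and by minimality it would be isotropic. So $\bar G$ is not admissible. Its proper subgroups have the form $H/H[2]$ with $H\subsetneq G$, so $\bar G$ is critical. By Lemma~\ref{lem:two}, the induction hypothesis applies to $\bar G$.

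Each elementary abelian subgroup of $\bar G$ is proper, and so has an admissible preimage. Thus $G$ is anisotropic. By Theorem~\ref{thm:lift}, all maps $I\to G$ are tight. By Lemma~\ref{lem:fibre}, with $|N|=2^r$, we have
\[
F_{\F_q(T),G}(X)=\Phi_r(X)\,F_{\F_q(T),\bar G}(q^rX^2),
\]
which is irrational.
\end{proof}

\end{document}
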